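\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{The Worst-Case Error Exponent of Concatenated Polar Coding Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A concatenated scheme with $\lambda$ polarization steps, long outer codes and multistage decoding is considered over binary memoryless symmetric (BMS) channels. Goldin and Burshtein bounded its error exponent from below in terms of the capacity $I$ alone. The best possible bound of this kind is studied here. It is first determined up to a constant factor, by a closed formula that holds simultaneously for all channels, all $\lambda$, and all rates up to any fixed fraction of capacity. The formula exceeds the earlier bound by a factor $2^{\lambda/2-O(\sqrt{\lambda})}$, and the matching converse holds for arbitrary outer codes. The best bound is then determined exactly at high capacity: for each rate, if $I$ is close enough to one and $\lambda\le(1-I)^{-1/6}$, the binary symmetric channel (BSC) is the unique worst channel. Finally, this extremal property is shown not to extend to all rates. For every $\lambda\ge1$ there are channels that are worse, near capacity, than the BSC of the same capacity.
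\end{abstract}

\section{Introduction}\label{sec:intro}
Ar\i kan's transform \cite{arikan} turns $2^\lambda$ uses of a binary memoryless symmetric (BMS) channel into $2^\lambda$ sub-channels of unequal quality. A polar code either freezes a sub-channel or uses it at full rate. In interleaved concatenated schemes \cite{trifonov,mahdavifar,wnh}, each sub-channel is instead protected by its own outer code of length $N_1$, so that the total blocklength is $2^\lambda N_1$. The outer codes are decoded one after the other. Each outer decoder receives log-likelihood ratios (LLRs) that are computed from the channel output and from the codewords decoded before it.

Goldin and Burshtein \cite{gb} studied the error exponent $E_\lambda(W,R)$ that this scheme achieves over a channel $W$ at rate $R$, with expurgated random outer codes and the best division of the rate. Their main result \cite[Theorem 1]{gb} is a recursively defined bound $E_\lambda(W,R)\ge\hat E_\lambda(I(W),R)$, in which the channel appears only through its capacity. It combines the extremes of information combining \cite{ru} with the theorem of Guill\'en i F\`abregas, Land and Martinez \cite{glm} that the binary symmetric channel (BSC) has the smallest error exponent among BMS channels of a given capacity. The best possible bound of this form is
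\[
E^*_\lambda(I,R)\triangleq\inf\{E_\lambda(W,R): W\text{ is BMS},\ I(W)=I\}.
\]
Let $B_I$ denote the BSC of capacity $I$. By \cite{glm}, the identity
\begin{equation}\label{eq:question}
E^*_\lambda(I,R)=E_\lambda(B_I,R)
\end{equation}
holds for $\lambda=0$, and it is natural to ask whether polarization preserves it. A direct induction is not available, since the sub-channels of a BSC are in general not BSCs. Alsan \cite{alsan} proved extremal results for one polarization step, with the value of Gallager's function held fixed in place of the capacity.

The behavior of the sub-channels for large $\lambda$ was analyzed by Ar\i kan and Telatar \cite{at} and by Hassani, Mori, Tanaka and Urbanke \cite{hmtu}, and for rates approaching capacity in \cite{mhu,wd}. Together with Lemma~\ref{lem:rate} below, \cite{hmtu} determines $E_\lambda(W,R)$ for a fixed channel and rate up to a factor $2^{o(\sqrt\lambda)}$. Such an estimate does not apply to a given finite $\lambda$, and it cannot distinguish between channels of equal capacity.

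In this work we prove that \eqref{eq:question} holds up to a constant factor for all $I$ and $\lambda$ at rates bounded away from capacity, that it holds exactly at high capacity, and that it is false in general. As an example of the first result, take $I=1/2$ and $R=1/4$. Every channel of this capacity has an exponent between two absolute constant multiples of $2^{-\lambda/2}$, whereas $\hat E_\lambda=O(2^{-\lambda}\lambda\log\lambda)$.

Section~\ref{sec:background} collects the facts on polarization that we need. In Section~\ref{sec:bounds} we determine the exponent of every BMS channel up to a constant factor (Theorem~\ref{thm:order}). In Section~\ref{sec:exact} we prove \eqref{eq:question} for each fixed rate when $I$ is close to one and $\lambda\le(1-I)^{-1/6}$ (Theorem~\ref{thm:exact}), and disprove it near capacity for every $\lambda\ge1$ (Theorem~\ref{thm:false}). Section~\ref{sec:comparison} compares the results with $\hat E_\lambda$, and Section~\ref{sec:conclusion} lists what remains open.

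\section{Background on Polar Codes}\label{sec:background}
Rates and capacities are in bits, exponents are in nats, $\log$ has base 2, and $h$ is the binary entropy function, with inverse $h^{-1}$ taking values in $[0,1/2]$. The letters $c,C$ denote positive absolute constants that may change between occurrences. Dependence on a parameter is shown by a subscript. Unless stated otherwise, channels have capacity in $(0,1)$.

The following facts can be found in \cite{arikan} and \cite[Ch.~4]{ru}. A BMS channel $V$ is equivalent to a BSC whose crossover probability $P\in[0,1/2]$ is random and known to the receiver. We identify $V$ with the law of $P$, and put $\Theta=1-2P$ and $X=1-\Theta^2$. The capacity and the Bhattacharyya parameter are $I(V)=1-\E h(P)$ and $Z(V)=\E\sqrt X$. We write
\[
L(V)=-\ln Z(V),\qquad \bar L(V)=\max(L(V),1),\qquad \Lambda(V)=-\ln(1-I(V)).
\]
The channel $V\circledast U$ observes one bit through both $V$ and $U$. The check-node combination $V\boxtimes U$ multiplies their independent variables $\Theta$. We have $Z(V\circledast U)=Z(V)Z(U)$ and $I(V\circledast U)+I(V\boxtimes U)=I(V)+I(U)$. One polarization step produces $V^+=V\circledast V$ and $V^-=V\boxtimes V$, whose parameters satisfy
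\begin{gather}
I^++I^-=2I,\qquad I^2\le I^-\le\min(I,2I^2),\qquad \Lambda^-\le\Lambda,\qquad\Lambda^+\le2\Lambda,\label{eq:I}\\
L^+=2L,\qquad L-\ln2\le L^-\le L,\qquad L\le\Lambda\le2L+\ln2.\label{eq:L}
\end{gather}
Here $I^-\le2I^2$ follows from $\E\Theta^2/(2\ln2)\le I\le\E\Theta^2$, and the last pair of inequalities from $1-I\le Z\le\sqrt{1-I^2}$.

The sub-channels of $W$ are denoted by $W^{\bs}$, $\bs\in\{+,-\}^\lambda$. Let $s_1,s_2,\dots$ be independent uniform signs, and let $S_t$ be the number of plus signs among the first $t$. Put $W_t=W^{s_1\cdots s_t}$, and denote its parameters by $I_t,Z_t,L_t,\Lambda_t$. We use the same symbols when the process starts from another channel. By \eqref{eq:L},
\begin{equation}\label{eq:path}
2^{S_t}(L_0-\Sigma_t)\le L_t\le2^{S_t}L_0,\qquad \Sigma_t\triangleq\sum_{j<t:\ s_{j+1}=-}2^{-S_j}.
\end{equation}
Since $\E\Sigma_t\le\sum_j(3/4)^j=4$, Markov's inequality gives
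\begin{equation}\label{eq:markov}
\PP(L_t<2^{S_t-1}L_0)\le8/L_0.
\end{equation}
Finally, Mondelli, Hassani and Urbanke \cite[Theorem 2 and the proof of Theorem 1]{mhu} showed that $\PP(Z_t\le2^{-t})\ge I_0-C2^{-t/4.714}$ for every BMS channel. As $\E I_t=I_0$ and $1-I_t\le Z_t$, this implies
\begin{equation}\label{eq:mhu}
\E[I_t(1-I_t)]\le C\gamma^t,\qquad\gamma\triangleq0.864.
\end{equation}

\section{Bounds on the error exponent}\label{sec:bounds}
Gallager's random coding and expurgated functions \cite{gallager} are
\[
E_0(V,\rho)=\rho\ln2-\ln\E\bigl(P^{\frac1{1+\rho}}+(1-P)^{\frac1{1+\rho}}\bigr)^{1+\rho},\qquad
E_x(V,\rho)=\rho\ln\frac{2}{1+Z(V)^{1/\rho}}.
\]
For $R>0$, let $E(V,R)$ be the larger of $\max_{0\le\rho\le1}[E_0(V,\rho)-\rho R\ln2]$ and $\sup_{\rho\ge1}[E_x(V,\rho)-\rho R\ln2]$, and let $E(V,0)=\infty$. For $R>0$ this function is continuous and nonincreasing. It is at most $L(V)/2$, and it vanishes for $R\ge I(V)$. The exponent studied in \cite{gb} is
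\[
E_\lambda(W,R)=2^{-\lambda}\max\ \min_{\bs}E(W^{\bs},R_{\bs}),
\]
where the maximum is over rates $R_{\bs}\in[0,1]$ with average $R$. For $\lambda=0$ it equals $E(W,R)$; the symbol $E_0$ always denotes Gallager's function.

It is easier to prescribe the exponent of the outer codes and add up their rates, as in the coding exponent rule for multilevel codes \cite{wfh}. For $\beta>0$ define
\[
r(V,\beta)=\max\{R\in[0,1]:E(V,R)\ge\beta\},\qquad R_\lambda(W,\beta)=\E\,r(W_\lambda,\beta),
\]
and put $\phi(x)=1-h(\min(x,1/2))$.

\begin{lemma}\label{lem:rate}
We have $2^\lambda E_\lambda(W,R)\ge\beta$ if and only if $R_\lambda(W,\beta)\ge R$. Moreover, $r(V,\beta)=\phi(\beta/L(V))$ for $\beta\ge1$.
\end{lemma}
\begin{IEEEproof}
The first claim restates the definitions. For $0<R<1$, the supremum of $E_x(V,\rho)-\rho R\ln2$ over all $\rho>0$ equals $L(V)h^{-1}(1-R)$, as is seen by differentiation. Both the values with $\rho\le1$ and the random coding exponent are at most $\ln2$. Hence for $\beta\ge1$, the condition $E(V,R)\ge\beta$ is equivalent to $L(V)h^{-1}(1-R)\ge\beta$.
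\end{IEEEproof}

Let $W$ have parameters $I,L,\Lambda$, and set
\[
m=\lfloor\log(1/I)\rfloor,\qquad n=\max(\lambda-m,0).
\]
About $m$ steps are needed before any sub-channel has capacity of order one. By \eqref{eq:L}, $c\bar L\le2^m\Lambda\le C\bar L$, and $\bar L=1$ if $m\ge1$. Define $\Psi(V)=\sqrt{I(V)/\bar L(V)}$.

\begin{lemma}\label{lem:gap}
For all $V$ and $\beta>0$, $I(V)-r(V,\beta)\le C\sqrt\beta\,\Psi(V)$. Furthermore,
\begin{equation}\label{eq:psi}
\E\Psi(W_t)\le4\sqrt{2^{-t}I}\quad(t\le m),\qquad
\E\Psi(W_{m+t})\le C\gamma^tI\bar L^{-1/2}\quad(t\ge0).
\end{equation}
\end{lemma}
The proof is given in Appendix~\ref{app:gap}.

We now weight each sub-channel by its capacity. Let $\PP^*$ be the law whose density with respect to $\PP$ on the first $t$ signs is $I_t/I_0$ (Doob's transform). Under $\PP^*$, the process $W_t$ is a Markov chain that moves from $V$ to $V^+$ with probability
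\begin{equation}\label{eq:plus}
\frac{I(V^+)}{2I(V)}\in\Bigl[\frac12,\ \frac{1+e^{-\Lambda(V)}}2\Bigr].
\end{equation}
We compare this chain with fair coin tossing. Let $F_n(k)=2^{-n}\sum_{j\ge k}\binom nj$, and let $\tau_a$ be the time of the $a$th head, so that $\PP(\tau_a\le n)=F_n(a)$. Geometric variables take values in $\{1,2,\dots\}$, and $b\triangleq1.15$. The next lemma replaces a random delay by a fixed one.

\begin{lemma}\label{lem:delay}
Let $\tau$ be a sum of $a$ independent geometric variables with success probabilities at most $0.501$. Let $D\ge0$ be an independent integer variable, and let $d$ be an integer with $\E b^D\le b^d$. If the integer $x$ exceeds an absolute constant and $a\ge0.43x$, then $\PP(\tau+D\le x+d)\ge\PP(\tau\le x)$.
\end{lemma}
\begin{IEEEproof}
Put $p(y)=\PP(\tau=y)$ and $g(y)=\PP(\tau>y)$. We first show that $g(x-1)\le bg(x)$. This is clear if $x<a$, so let $x\ge a$. Up to a factor independent of $i$, $p(a+i)$ is the complete homogeneous symmetric polynomial of degree $i$ in the failure probabilities. Euler's identity for this polynomial gives $(i+1)p(a+i+1)\ge0.499(a+i)p(a+i)$. Since $0.499/0.57>7/8$, for any fixed $M$ and large $x$ we get $p(y+1)\ge\frac78p(y)$ for $x\le y\le x+M$. Choose $M$ with $\sum_{i\le M}(7/8)^i\ge b/(b-1)$, which is possible because $b/(b-1)<8$. Then $g(x-1)\ge p(x)b/(b-1)$, which is the claim.

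Convolutions and tail sums preserve log-concavity, so $g$ is log-concave. With $w=g(x-1)/g(x)\in[1,b]$, it follows that $g(x-j)\le g(x)w^j$ for every integer $j$. Hence $\PP(\tau+D>x+d)\le g(x)\E w^{D-d}\le g(x)$, the last step by Jensen's inequality.
\end{IEEEproof}

Let $x_j=2^j+2^{j/2}$, and let $\sigma_j$ be the first time $t\ge m$ at which $L_t\ge x_j$. Let $j_0$ be the largest $j\ge0$ with $x_j\le L$, or $j_0=0$ if $L<2$. Then $2^{j_0}\ge\bar L/4$.

\begin{lemma}\label{lem:passage}
There is an integer variable $D\ge0$ with $\E b^D\le C$ such that, for every $a\ge0$, the law of $\sigma_{j_0+a}-m$ under $\PP^*$ is stochastically dominated by the independent sum $\tau_a+D$.
\end{lemma}
\begin{IEEEproof}
On the event $L_t<x$, where $x\ge1$, we have $I_t\le\sqrt x\,\Psi(W_t)$. Thus \eqref{eq:psi} gives $\PP^*(\sigma_{j_0}-m>t)\le C\gamma^t$. Applied to the starting channel $W_{\sigma_j}$, whose capacity exceeds $1/2$, it also shows that $\sigma_{j+1}-\sigma_j>t$ has conditional probability at most $C2^{j/2}\gamma^t$, given the past.

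For $t\le N_j\triangleq2^{j/2}/4$ this probability is at most $2^{-t}$. Indeed, $2(x_j-N_j)\ge x_{j+1}$, so one plus sign among the next $t$ is enough, and \eqref{eq:plus} applies. Put $\gamma_1=0.867$ and $\epsilon_j=C2^{j/2}(\gamma/\gamma_1)^{N_j}$. For all $t$, the conditional probability is then at most $2^{-t}+\epsilon_j\gamma_1^t$, and $\sum_j\epsilon_j<\infty$.

Let $D_j\ge0$ satisfy $\PP(D_j\ge t)=\min(1,2\epsilon_j\gamma_1^t)$ for $t\ge1$. For an independent $\tau_1$ and $t\ge1$,
\[
\PP(\tau_1+D_j>t)\ge2^{-t}+(1-2^{-t})\PP(D_j\ge t)\ge\min(1,2^{-t}+\epsilon_j\gamma_1^t).
\]
So each increment $\sigma_{j+1}-\sigma_j$ is conditionally dominated by $\tau_1+D_j$. Since $b\gamma_1<1$, we have $\E b^{D_j}\le1+C\epsilon_j$. Take $D$ to be the independent sum of all the $D_j$ and of a copy of $\sigma_{j_0}-m$.
\end{IEEEproof}

For $0<R<I$, define
\begin{equation}\label{eq:Ebar}
\bar E_\lambda(I,R)=2^{k-n}\ln\frac1{1-I},\qquad k=\max\{j:F_n(j)\ge R/I\}.
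\end{equation}
The factor $2^{k-n}$ is the relative minimum distance of the smallest Reed--Muller code of length $2^n$ and rate at least $R/I$.

\begin{theorem}\label{thm:order}
For every $\eta\in(0,1)$ there are constants $c_\eta,C_\eta>0$ with the following property. For every BMS channel $W$ of capacity $I\in(0,1)$, every $\lambda\ge0$ and every rate $0<R\le(1-\eta2^{-n/100})I$,
\[
c_\eta\bar E_\lambda(I,R)\le E_\lambda(W,R)\le C_\eta\bar E_\lambda(I,R).
\]
In particular, $(c_\eta/C_\eta)E_\lambda(B_I,R)\le E^*_\lambda(I,R)\le E_\lambda(B_I,R)$.
\end{theorem}
\begin{IEEEproof}
Let $n_0$ be large in terms of $\eta$. Suppose first that $n\le n_0$, so that $2^{-n_0}\Lambda\le\bar E_\lambda\le\Lambda$. Since $L(W^{\bs})\le2^\lambda\Lambda$, we have $E_\lambda\le\Lambda/2$. Lemma~\ref{lem:gap} gives
\[
I-R_\lambda(W,\beta)\le CI\sqrt{\beta/(2^{\lambda-n}\Lambda)}.
\]
Hence $E_\lambda\ge c(1-R/I)^22^{-n}\Lambda$ by Lemma~\ref{lem:rate}, and both bounds follow.

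Now let $n>n_0$. We have $1-F_n(k+1)>\eta2^{-n/100}$ and $1-h(0.44)>0.01$. The Chernoff bound therefore gives $k\ge0.44n$.

For the lower bound, let $J$ be an independent integer variable with $\PP(J\le i)=\phi(2^{-i})$. Since $\PP(J>i)=O(i2^{-i})$ and $\E b^{\tau_1}=b/(2-b)<2$, the time needed for $J$ further heads has a finite moment $\E b^{\tau_J}$. By Lemma~\ref{lem:passage}, $\sigma_{j_0+a+J}-m$ is thus dominated by an independent sum $\tau_a+D'$, where $\E b^{D'}\le b^d$ for an absolute integer $d$. Take $a=k-d$ and $\beta=2^{j_0+a-1}$. If $\sigma_{j_0+a+J}\le\lambda$, then $L_\lambda\ge2^{j_0+a+J}-n\ge2^J\beta$. By Lemmas~\ref{lem:rate} and~\ref{lem:delay},
\begin{align*}
R_\lambda(W,\beta)&\ge\E[I_\lambda\phi(\beta/L_\lambda)]\ge I\,\PP^*(L_\lambda\ge2^J\beta)\ge I\,\PP(\tau_a+D'\le n)\\
&\ge IF_{n-d}(k-d)\ge IF_n(k)\ge R.
\end{align*}
So $E_\lambda\ge2^{-\lambda}\beta\ge c2^{k-\lambda}\bar L\ge c\bar E_\lambda$.

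For the upper bound, put $y_j=2^{j+4}\max(\Lambda,1)$ and $q_j=(1+e^{-y_j/2})/2\le0.501$. By \eqref{eq:I}, $\Lambda_m\le y_0$ and $\Lambda_t$ at most doubles in one step. It can cross $y_j$ only by a plus step from a value above $y_j/2$, and such a step has $\PP^*$-probability at most $q_j$ by \eqref{eq:plus}. The time after $m$ needed to exceed $y_{a-1}$ therefore dominates a sum $\tau$ of independent geometric variables with success probabilities $q_0,\dots,q_{a-1}$.

Generating functions show that a fair geometric variable is distributed as the independent sum of a geometric variable of parameter $q_j$ and a variable that is zero with probability $1/(2q_j)$ and fair geometric otherwise. Hence $\tau_a$ is distributed as an independent sum $\tau+D$. Since $\sum_j(2q_j-1)\le C$, we have $\E b^D\le b^d$ for an absolute integer $d$. With $a=k+1+d$, Lemma~\ref{lem:delay} gives
\begin{equation}\label{eq:converse}
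\E[I_\lambda;\,L_\lambda>y_{k+d}]\le I\,\PP(\tau\le n)\le IF_{n+d}(a)\le IF_n(k+1)<R.
\end{equation}
A positive exponent requires $R_{\bs}\le I(W^{\bs})$ for all $\bs$. By \eqref{eq:converse}, some sub-channel with $L(W^{\bs})\le y_{k+d}$ must then have positive rate. So $E_\lambda\le2^{-\lambda-1}y_{k+d}\le C\bar E_\lambda$.
\end{IEEEproof}

The upper bound also holds for the true exponent of the multistage decoder with arbitrary outer codes. To see this, pass to a sequence of lengths along which all outer rates converge. When the earlier codewords are supplied correctly, channel symmetry implies that decoder $\bs$ sees the LLRs of $N_1$ independent uses of $W^{\bs}$, and an error of this aided decoder implies a block error. The proof used only that the exponent on $V$ is zero above $I(V)$ and at most $L(V)/2$ at positive rates. Both facts hold for all codes, the second by the zero-rate bound of \cite{sgb}.

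\section{The exact bound and its limits}\label{sec:exact}
To decide which channel is worst, we must compare channels that are arbitrarily close to each other. We do so by differentiating the polarization process along the segment from $B_I$ to $W$. Some sub-channels may deteriorate along this segment, and we show that the others gain more.

\subsection{Linearized polarization}
For $u\in[0,1)$ and a channel $V$, define
\[
\psi_u(x)=\frac{x}{1-u^2+u^2x},\qquad\psi_V(u)=\E\psi_u(X).
\]
Thus $(1-u^2)\psi_V(u)$ is the mean of $X$ for the channel $V\circledast\mathrm{BSC}(\frac{1-u}2)$. Functionals of this type, and integral representations such as \eqref{eq:rep}, appear in the description of the less noisy order by Makur and Polyanskiy \cite{mp}. Sutter and Renes \cite{sr} showed that polarization preserves that order. We need a quantitative form of these facts.

On $[0,1)$, let $\mu(du)=\frac2\pi(1-u^2)^{-1/2}du$ and $\nu(du)=du/(1+u)$, and write $\|f\|=\int|f|\,d\mu$. Let $H(4p(1-p))=h(p)\ln2$. Expanding in powers of $\theta^2=1-x$ gives
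\begin{equation}\label{eq:rep}
\int\psi_u(x)\,\mu(du)=\sqrt x,\qquad\int\psi_u(x)\,\nu(du)=H(x),\qquad H'(x)=\frac{\operatorname{artanh}\theta}{2\theta}.
\end{equation}
In particular, $\|\psi_V\|=Z(V)$. For a channel $U$ with variable $\Theta$, let $A_u$ be the corresponding variable of $U\circledast\mathrm{BSC}(\frac{1-u}2)$. Define positive operators on bounded functions by
\[
K_U^+f(u)=\E\Bigl[\frac{1-A_u^2}{1-u^2}f(A_u);\,A_u<1\Bigr],\qquad
K_U^-f(u)=\E\Bigl[\frac{\Theta^2(1-u^2)}{1-u^2\Theta^2}f(u\Theta)\Bigr].
\]
Associativity of $\circledast$ gives the first of the following identities, and direct substitution gives the second:
\begin{equation}\label{eq:K}
\psi_{V\circledast U}=K_U^+\psi_V,\qquad\psi_{V\boxtimes U}=\psi_U+K_U^-\psi_V.
\end{equation}
For the process started at $V$, put $K_t=(2K^{s_t}_{V_{t-1}})\cdots(2K^{s_1}_{V_0})$. Both combinations are symmetric and bilinear in the two laws. Therefore, if $V$ moves along a line segment of laws and a dot denotes the derivative, then
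\begin{equation}\label{eq:deriv}
\dot Z_t=\int K_t\dot\psi_V\,d\mu.
\end{equation}
Let $\omega(V)=2Z(V)/Z(V^-)\ge1$, and let $\Omega_t$ be the product of $\omega(V_j)$ over those $j<t$ with $s_{j+1}=-$.

\begin{lemma}\label{lem:linear}
For every bounded $f\ge0$,
\begin{equation}\label{eq:norms}
\frac{\|K_tf\|}{Z_t}\le2^{S_t}\Omega_t\frac{\|f\|}{Z_0},\qquad\E\|K_tf\|\le(1+2t)\|f\|.
\end{equation}
\end{lemma}
\begin{IEEEproof}
A finite measure on $[0,1)$ is determined by its integrals of $\psi_u(x)$, $0<x\le1$, since these determine its even moments. Take $V$ in \eqref{eq:K} to be an arbitrary BSC, and use \eqref{eq:rep}. The multiplicativity of $Z$ and the conservation of capacity then give
\[
\mu K_U^+=Z(U)\mu,\qquad\nu(K_U^++K_U^-)=\nu.
\]
The change of variable $u\mapsto u\Theta$ shows that $\mu K_U^-$ has density
\[
w_U(u)=\E\sqrt{\max\{1-X/(1-u^2),0\}}\le1
\]
with respect to $\mu$. This proves the first inequality.

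By the Cauchy--Schwarz inequality, $\sqrt x+\sqrt{\max(1-x/\epsilon,0)}\le\sqrt{1+\epsilon}$ for $x\in[0,1]$ and $\epsilon>0$. So $Z(U)+w_U(u)\le1+(1-u^2)/2$, and hence $\mu(K_U^++K_U^-)\le\mu+\nu$. It follows that $\E\|K_tf\|\le\|f\|+t\int f\,d\nu$. Finally, $\nu\le2\mu$.
\end{IEEEproof}

The factor $\omega$ is close to $\sqrt2$ for a good BSC, so $\Omega_t$ needs separate control. The next lemma provides it by means of a second parameter that is squared by a plus step.

\begin{lemma}\label{lem:Y}
There are an absolute constant $L_*\ge2$ and a channel parameter $Y>0$ with $Y^+=Y^2$ such that, whenever $L\ge L_*$,
\[
Y\le0.501,\qquad Y^-\le2Y,\qquad\omega-1\le C(Y+Z).
\]
Moreover, with $\Phi=\min(Y,0.36)^2+1/L$ and $\omega'=\omega L/L^-$, we then have
\[
\tfrac12(\Phi^++\omega'\Phi^-)\le0.97\,\Phi.
\]
\end{lemma}
The proof is given in Appendix~\ref{app:Y}.

Put $\chi(x)=-x\phi'(x)$. Then $0\le\chi(x)\le C\sqrt x$, and $\chi(x)=0$ for $x\ge1/2$. For $\beta\ge1$, Lemma~\ref{lem:rate} gives
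\begin{equation}\label{eq:rdot}
\dot r(V_\lambda,\beta)=-\chi(\beta/L_\lambda)\frac{\dot Z_\lambda}{Z_\lambda L_\lambda}.
\end{equation}
The following estimate bounds the total rate that a perturbation can cost.

\begin{lemma}\label{lem:loss}
If $L_0\ge L_*$, $\beta\ge L_*$ and $\lambda\ge1$, then for every bounded $f\ge0$,
\[
\E\Bigl[\chi(\beta/L_\lambda)\frac{\|K_\lambda f\|}{Z_\lambda L_\lambda}\Bigr]\le C\|f\|\Bigl(\frac1{Z_0L_0\sqrt\lambda}+\lambda^2\Bigr).
\]
\end{lemma}
\begin{IEEEproof}
Let $\Pi_t$ be the product of $\omega'(V_j)$ over those $j<t$ with $s_{j+1}=-$. The first inequality in \eqref{eq:norms} reads
\begin{equation}\label{eq:Pi}
\frac{\|K_tf\|}{Z_tL_t}\le\Pi_t\frac{\|f\|}{Z_0L_0}.
\end{equation}
Let $\cG_t$ be the event that $L_j\ge L_*$ for all $j\le t$, and put $a_t=\E[\Pi_t;\cG_t]$. Lemma~\ref{lem:Y} gives $\E[\Pi_t\Phi(V_t);\cG_t]\le0.97^t$, as well as $0\le\omega'-1\le C\sqrt\Phi$. By the Cauchy--Schwarz inequality,
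\[
a_{t+1}-a_t\le\E[\Pi_{t+1}-\Pi_t;\cG_t]\le C\,0.99^t\sqrt{a_t}.
\]
Thus $\sqrt{a_{t+1}}\le\sqrt{a_t}+C\,0.99^t$. Consequently $a_t\le C$, and the middle term is at most $C\,0.99^t$.

Take $t=\lfloor\lambda/2\rfloor$. Every value of $S_\lambda-S_t$ has probability at most $C/\sqrt\lambda$. Applying \eqref{eq:markov} from time $t$, and summing the bound on $\chi$ over dyadic ranges, we obtain $\E[\chi(\beta/L_\lambda)\mid s_1,\dots,s_t]\le C/\sqrt\lambda+C/L_t$. Therefore
\[
\E[\Pi_\lambda\chi(\beta/L_\lambda);\cG_\lambda]\le C\,0.99^t+Ca_t/\sqrt\lambda+C\,\E[\Pi_t\Phi(V_t);\cG_t]\le C/\sqrt\lambda.
\]
By \eqref{eq:Pi}, this bounds the contribution of $\cG_\lambda$ by the first term of the lemma.

Now consider a path outside $\cG_\lambda$ with $\chi(\beta/L_\lambda)\ne0$. It has $L_\lambda\ge L_*$, so there is a last time $t\in[1,\lambda]$ with $L_{t-1}<L_*\le L_t$. At that time $L_t<2L_*$, and hence $Z_tL_t\ge c$. Apply \eqref{eq:Pi} and the bound $a_{\lambda-t}\le C$ to the process started at $V_t$. By the Markov property and \eqref{eq:norms}, these paths contribute at most $C\sum_{t\le\lambda}\E\|K_tf\|\le C\lambda^2\|f\|$.
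\end{IEEEproof}

\subsection{Extremality of the BSC at high capacity}
Let $B=B_I$, with parameters $Z_B$ and $L_B$, and let $W\ne B$ have the same capacity. Put
\[
v=\psi_W-\psi_B,\qquad g=Z_B-Z(W),\qquad G=L(W)-L_B.
\]
Write $v_+$ and $v_-$ for the positive and negative parts of $v$, so that $\|v_-\|=g+\|v_+\|$. By \eqref{eq:deriv}, only $v_+$ can harm a sub-channel.

\begin{lemma}\label{lem:start}
There is an absolute constant $C_0$ with the following property. For every $\epsilon>0$, if $I$ is sufficiently close to one, then every such $W$ satisfies
\[
g>0,\qquad\|v_+\|\le\epsilon g,\qquad v_-\le C_0(g/Z_B)\psi_B.
\]
\end{lemma}
The proof is given in Appendix~\ref{app:start}.

Let $V^{(\xi)}=(1-\xi)B+\xi W$, $0\le\xi\le1$. Its Bhattacharyya parameter is $Z_B-\xi g$, so
\begin{equation}\label{eq:G}
\int_0^1\frac{g\,d\xi}{Z(V^{(\xi)})}=G\ge\frac g{Z_B}.
\end{equation}
We next show that a large part of the initial advantage $G$ survives along every path with few early minus signs.

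\begin{lemma}\label{lem:gain}
There is an absolute constant $\delta>0$ such that, if $I$ is sufficiently close to one, then for every $\lambda$ and every $\bs$ with $\Sigma_\lambda\le\delta$,
\[
L(W^{\bs})\ge\Bigl(1+\frac G{2L_B}\Bigr)L(B^{\bs}).
\]
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:path}, it suffices to prove that $L(W^{\bs})-L(B^{\bs})\ge2^{S_\lambda-1}G$. The same inequality \eqref{eq:path} bounds this difference below by $2^{S_\lambda}(G-\delta)$. If $g/Z_B\ge1/(2C_0)$, this is enough for $\delta\le1/(4C_0)$.

Assume now that $g/Z_B<1/(2C_0)$, and start the process at $V=V^{(\xi)}$. We may suppose that $\delta\le1/4$, $L_B\ge L_*+1$ and $\|v_+\|\le g$. Then $L_j\ge2^{S_j}L_*$ along $\bs$. By Lemma~\ref{lem:Y}, $\ln(1/Y)$ starts above $1/2$, doubles at a plus step, and falls by at most one at a minus step. As in \eqref{eq:path}, $\ln(1/Y(V_j))\ge2^{S_j-2}$. Hence $\omega(V_j)-1\le C2^{-S_j}$. The sum of $\omega(V_j)-1$ over the minus steps is thus at most $C\delta$, and $\Omega_\lambda\le1+C\delta$.

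Consider the positive linear functional $\cJ(f)=2^{-S_\lambda}(Z_0/Z_\lambda)\int K_\lambda f\,d\mu$. We claim that, with $\epsilon=C\delta$,
\begin{equation}\label{eq:J}
\cJ(f)\le(1+\epsilon)\|f\|\quad(f\ge0),\qquad\cJ(\psi_V)\ge(1-\epsilon)Z_0.
\end{equation}
The first bound is \eqref{eq:norms}. For the second, \eqref{eq:K} gives
\[
2K_U^+\psi_U=2\psi_{U^+},\qquad2K_U^-\psi_U=\psi_{U^-}-(2\psi_U-\psi_{U^-}).
\]
The function in parentheses is nonnegative, because $\psi_u$ is increasing and subadditive, and its norm is $(\omega(U)-1)Z(U^-)$. Propagating each of these terms to time $\lambda$ by \eqref{eq:norms} gives $\cJ(\psi_V)/Z_0\ge1-\Omega_\lambda\sum(\omega(V_j)-1)$, where the sum is over the minus steps. This proves \eqref{eq:J}.

By Lemma~\ref{lem:start}, $\psi_V\ge\psi_B/2$, so $v_-\le A\psi_V$ with $A=2C_0g/Z_B$. Applying \eqref{eq:J} to $A\psi_V-v_-$ yields
\[
\cJ(v_-)\ge\|v_-\|-2\epsilon AZ_0\ge g+\|v_+\|-4\epsilon C_0g.
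\]
Hence $\cJ(-v)\ge(1-4\epsilon C_0-\epsilon)g\ge g/2$ if $\delta$ is small. By \eqref{eq:deriv}, $\dot L_\lambda\ge2^{S_\lambda-1}g/Z(V^{(\xi)})$. Integrating over $\xi$ and using \eqref{eq:G} completes the proof.
\end{IEEEproof}

\begin{theorem}\label{thm:exact}
For every $R\in(0,1)$ there is $I_R<1$ with the following property. If $W$ is a BMS channel of capacity $I\in[I_R,1)$ and $1\le\lambda\le(1-I)^{-1/6}$, then
\[
E_\lambda(W,R)\ge E_\lambda(B_I,R),
\]
with equality only if $W$ is equivalent to $B_I$. In particular, \eqref{eq:question} holds.
\end{theorem}
\begin{IEEEproof}
Let $W\ne B=B_I$, and put $\beta=2^\lambda E_\lambda(B,R)$. By \eqref{eq:markov},
\[
R_\lambda(B,L_*)\ge(1-8/L_B)\,\phi(2L_*/L_B)>R
\]
when $I$ is close to one. Lemma~\ref{lem:rate} and continuity then give $\beta\ge L_*$ and $R_\lambda(B,\beta)=R$. For the same reasons, it suffices to prove that $R_\lambda(W,\beta)>R$.

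We first construct a set $\mathcal A$ of sign sequences with $\PP(\mathcal A)\ge c_R/\sqrt\lambda$, on which $\Sigma_\lambda\le\delta$ and $\beta/L(B^{\bs})$ lies in a compact subinterval of $(0,1/2)$ that depends only on $R$. Let $\lambda_R$ be large in terms of $R$.

If $\lambda<\lambda_R$, take the all-plus sequence alone, and put $x=\beta/(2^\lambda L_B)$. For $L_B\ge2\lambda_R$, all values $L(B^{\bs})$ lie in $[L_B/2,2^\lambda L_B]$. So $\phi(2^{\lambda+1}x)\le R\le\phi(x)$, which confines $x$ as required.

If $\lambda\ge\lambda_R$, let $k$ be the integer with $\beta/(2^kL_B)\in(1/16,1/8]$. By \eqref{eq:path} and \eqref{eq:markov}, for every $j\ge1$,
\[
\phi(2^{-j})\bigl(\PP(S_\lambda\ge k+j)-8/L_B\bigr)\le R\le\PP(S_\lambda>k-3).
\]
Choose $j$ with $\phi(2^{-j})\ge\sqrt R$. For large $L_B$, Chebyshev's inequality now gives $|k-\lambda/2|\le C_R\sqrt\lambda$. Fix an integer $T$ with $2^{3-T}\le\delta$. By Stirling's formula, the event that the first $T$ signs are plus and $S_\lambda=k$ has probability at least $c_R/\sqrt\lambda$. Given this event, the mean number of minus steps taken while $S_t=i$ is $(\lambda-k)/(k-T+1)\le2$, for each $T\le i\le k$. So $\Sigma_\lambda$ has conditional mean at most $2^{2-T}$, and $\Sigma_\lambda\le\delta$ with conditional probability at least $1/2$. On the resulting set $\mathcal A$, \eqref{eq:path} gives $\beta/L(B^{\bs})\in[1/16,1/4]$.

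By \eqref{eq:L}, $G\le2L_B$. Lemma~\ref{lem:gain} therefore shows that $r(W^{\bs},\beta)-r(B^{\bs},\beta)\ge c_RG/L_B$ for $\bs\in\mathcal A$. For the other sequences we integrate \eqref{eq:rdot} along $V^{(\xi)}$, using $\dot Z_\lambda\le\|K_\lambda v_+\|$. By Lemma~\ref{lem:loss} and \eqref{eq:G}, their total loss is at most
\[
C\|v_+\|\int_0^1\Bigl(\frac1{Z(V^{(\xi)})L_B\sqrt\lambda}+\lambda^2\Bigr)d\xi\le C\frac{\|v_+\|}g\,G\Bigl(\frac1{L_B\sqrt\lambda}+\lambda^2Z_B\Bigr).
\]
Altogether,
\[
R_\lambda(W,\beta)-R\ge\frac G{L_B\sqrt\lambda}\Bigl[c_R-C\frac{\|v_+\|}g\bigl(1+\lambda^{5/2}Z_BL_B\bigr)\Bigr].
\]
Since $Z_B\le\sqrt{2(1-I)}$, we have $Z_BL_B\le C(1-I)^{5/12}\le C\lambda^{-5/2}$. By Lemma~\ref{lem:start}, $G>0$, and $\|v_+\|/g$ tends to zero as $I\to1$, uniformly in $W$. The right-hand side is therefore positive for $I\ge I_R$.
\end{IEEEproof}

\subsection{Failure of extremality near capacity}
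The threshold $I_R$ in Theorem~\ref{thm:exact} cannot be chosen independently of the rate, even for a single polarization step.

\begin{theorem}\label{thm:false}
Let $\lambda\ge1$. For every $I$ sufficiently close to one there is a BMS channel $W$ of capacity $I$, with four output letters, such that $E_\lambda(W,R)<E_\lambda(B_I,R)$ for all $R<I$ sufficiently close to $I$.
\end{theorem}
\begin{IEEEproof}
Put $f(q)=q\ln^2q+(1-q)\ln^2(1-q)$. The dispersion of $V$, in squared nats, is $\cV(V)=\E f(P)-(\E H(X))^2$. All channels below have finite output alphabets and positive dispersion. The expansion $E_0(V,\rho)=\rho I(V)\ln2-\rho^2\cV(V)/2+o(\rho^2)$ gives $I(V)-r(V,\beta)\sim\sqrt{2\beta\cV(V)}/\ln2$ as $\beta\to0$. Hence, as $R\uparrow I$,
\[
E_\lambda(W,R)\sim\frac{2^{\lambda-1}(I-R)^2\ln^22}{\Delta(W)^2},\qquad\Delta(W)\triangleq\sum_{\bs}\sqrt{\cV(W^{\bs})}.
\]
The same sum governs the normal approximation in \cite{gb}. It suffices to find $W$ with $\Delta(W)>\Delta(B_I)$.

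Let $W$ have crossover probability $P=pA$, where $A=1\pm\sigma$ with equal probabilities and $\sigma>0$ is small. Let $A_j$ be the average of $2^j$ independent copies of $A$, and put $\kappa_j=\E[A_j\ln A_j]$, $M=2^\lambda$ and $\ell=\ln(1/p)$. We let $p\to0$ with $\sigma$ and $\lambda$ fixed. We have $\E H(X)=p(\ell+1-\kappa_0)+O(p^2)$. So the BSC of the same capacity has crossover probability $p'=p(1-\kappa_0/\ell+o(1/\ell))$. We group the sub-channels by their number of plus signs.

The sub-channel with no plus sign has crossover probability $MpA_\lambda(1+O(p))$. Its contribution to $\Delta(W)$ is $\sqrt{Mp}\,(\ell-\ln M-\kappa_\lambda+o(1))$. For the BSC, the contribution is $\sqrt{Mp}\,(\ell-\ln M-\kappa_0/2+o(1))$.

Next suppose that there is one plus sign, preceded by $j$ minus signs, $0\le j<\lambda$. The plus step combines BSCs with crossover probabilities $2^jpA_j(1+O(p))$ and $2^jpA_j'(1+O(p))$, where $A_j'$ is an independent copy of $A_j$. Their outputs disagree with probability $2^jp(A_j+A_j')+O(p^2)$. In that case the new crossover probability is $A_j/(A_j+A_j')+O(p)$, up to complementation, and otherwise it is $O(p^2)$. The remaining minus steps combine $2^{\lambda-j-1}$ copies, of which two or more disagree with probability $O(p^2)$. The dispersion is therefore $Mp(w_j+o(1))$, where
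\[
w_j=\E\Bigl[\frac{A_j+A_j'}2f\Bigl(\frac{A_j}{A_j+A_j'}\Bigr)\Bigr].
\]
For the BSC, it is $Mp(\ln^22+o(1))$.

With two or more plus signs, \eqref{eq:L} gives $Z=O(p^2)$ for either channel. Since $\cV\le CZ$, these terms are negligible. Thus
\begin{equation}\label{eq:limit}
\lim_{p\to0}\frac{\Delta(W)-\Delta(B_I)}{\sqrt{Mp}}=\frac{\kappa_0}2-\kappa_\lambda+\sum_{j<\lambda}(\sqrt{w_j}-\ln2).
\end{equation}
Now $\kappa_j=2^{-j-1}\sigma^2+O(\sigma^3)$. Also $f(\frac12+t)=\ln^22+4(1-\ln2)t^2+O(t^4)$, so $w_j=\ln^22+(1-\ln2)2^{-j-1}\sigma^2+O(\sigma^3)$. The right-hand side of \eqref{eq:limit} equals
\[
\sigma^2\Bigl(\frac14-\frac1{2M}+\frac{1-\ln2}{4\ln2}\sum_{j<\lambda}2^{-j}\Bigr)+O_\lambda(\sigma^3),
\]
which is positive for small $\sigma$ because $M\ge2$. The capacity of $W$ is continuous in $p$ and tends to one as $p\to0$, so every $I$ close to one is covered.
\end{IEEEproof}

\section{Comparison with the earlier bound}\label{sec:comparison}
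The bound of \cite{gb} is defined by $\hat E_0(I,R)=E(B_I,R)$ and
\[
\hat E_\lambda(I,R)=\frac12\min_\epsilon\ \max_{R_1+R_2=2R}\min\bigl\{\hat E_{\lambda-1}(I-\epsilon,R_1),\hat E_{\lambda-1}(I+\epsilon,R_2)\bigr\},
\]
where $R_1,R_2\in[0,1]$ and $I(B_I^+)-I\le\epsilon\le I(1-I)$. To estimate it from above, choose the smallest $\epsilon$ at every step. If $B_I$ has crossover probability $p$, then $1-I(B_I^+)\ge2p(1-p)\ge p$. The inequalities $h(p)\le p\log(e/p)$ and $h(p)\le2\sqrt p$ give $\ln(1/p)\le\Lambda+\ln(3\Lambda+4)$. So one step of the recursion increases $\Lambda$ by at most $\ln(3\Lambda+4)$. Some final channel has positive rate, and its exponent is at most half of its value of $\Lambda$. Hence, for $\lambda\ge1$ and $R>0$,
\[
\hat E_\lambda(I,R)\le2^{-\lambda-1}\bigl(\Lambda+C\lambda\ln(\Lambda+\lambda+1)\bigr).
\]
For fixed $0<R<I$ this is $O(2^{-\lambda}\lambda\log\lambda)$. On the other hand, applying the Berry--Esseen theorem to \eqref{eq:Ebar}, Theorem~\ref{thm:order} gives
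\[
\log E^*_\lambda(I,R)=-\frac\lambda2+\frac{\sqrt\lambda}2Q^{-1}(R/I)+O_{I,R}(1),
\]
where $Q$ is the standard Gaussian tail function. The improvement is thus a factor $2^{\lambda/2-O(\sqrt\lambda)}$. The recursion loses this factor because it keeps only the capacity after each step, and so does not record that a plus step doubles $L$.

The constants in Theorem~\ref{thm:order} have not been optimized. For small $\lambda$ and moderate capacity, $\hat E_\lambda$ may still be numerically larger than $c_\eta\bar E_\lambda$. In the range of Theorem~\ref{thm:exact}, the bound is attained by a channel and cannot be improved.

\section{Conclusion}\label{sec:conclusion}
Away from capacity, the error exponent of the concatenated polar scheme is determined by the capacity up to a constant factor, uniformly in the channel and in the number of polarization steps. At each fixed rate and high capacity, the BSC is exactly the worst channel for up to $(1-I)^{-1/6}$ steps. It is not the worst channel at all rates, for any positive number of steps. We have not identified the worst channel near capacity. We also do not know whether Theorem~\ref{thm:exact} remains true at moderate capacities, or without the restriction on $\lambda$.

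\appendices
\section{Proof of Lemma~\ref{lem:gap}}\label{app:gap}
For the first claim, let $I,Z,L$ refer to $V$, and put $w=I/\bar L$. Write $E_0(V,\rho)=-\ln\E f(P,\rho)$, where
\[
f(p,\rho)=2^{-\rho}\bigl(p^{\frac1{1+\rho}}+(1-p)^{\frac1{1+\rho}}\bigr)^{1+\rho}\in[1/2,1],\qquad0\le\rho\le1.
\]
The first two $\rho$-derivatives of $f$ are bounded. Near $p=1/2$ they are smooth and even in $1-2p$, and they vanish at $p=1/2$. They are therefore $O(1-h(p))$, which gives $|E_0''|\le CI$. The first two $\rho$-derivatives of $2^\rho f$ are $O(\sqrt p\ln^2p)=O(p^{1/4})$, which gives $|E_0''|\le C\sqrt Z$ by Jensen's inequality. Hence $|E_0''|\le Cw$, and
\[
r(V,\beta)\ln2\ge I\ln2-Cw\rho-\beta/\rho,\qquad0<\rho\le1.
\]
If $\beta\le w$, take $\rho=\sqrt{\beta/w}$. If $\beta>w$ and $L\le10$, then $I\le10\sqrt{\beta w}$. In the remaining case, put $y=\beta/L\ge I/L^2\ge e^{-L}$, so that $\sqrt{\beta w}=\sqrt{Iy}$. The claim is trivial for $y\ge1$. For $y<1$, the expurgated function at $\rho=L/\ln(1/y)\ge1$ gives $(1-r)\ln2\le y+y\ln(1/y)\le C\sqrt y$. This proves the first claim.

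We next show that, for every starting channel $V$,
\begin{equation}\label{eq:contract}
\E\Psi(V_t)\le C\gamma^t\Psi(V).
\end{equation}
By \eqref{eq:I},
\begin{equation}\label{eq:sqrt}
\tfrac12\bigl(\sqrt{I^+}+\sqrt{I^-}\bigr)\le2^{-1/2}(\sqrt I+I).
\end{equation}
So the ratio $(\Psi^++\Psi^-)/(2\Psi)$ is at most $2^{-1/2}+o(1)$ as $I\to0$. By \eqref{eq:L}, it is at most $(1+2^{-1/2})/2+o(1)$ as $I\to1$. It is therefore at most $0.86$ when $I$ lies outside some compact interval $\mathcal K\subset(0,1)$. Since $\Psi\le1$, every channel satisfies $(\Psi^++\Psi^-)/2\le0.86\Psi+CI(1-I)$. Together with \eqref{eq:mhu}, this gives $\E\Psi(V_t)\le C\gamma^t$. This is \eqref{eq:contract} when $I(V)\in\mathcal K$, where $\Psi$ is bounded below. For general $V$, the process $\gamma^{-t}\Psi(V_t)$, stopped when $I_t$ first enters $\mathcal K$, is a supermartingale. The strong Markov property then gives \eqref{eq:contract}.

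Now let $I,L$ refer to $W$. Iterating \eqref{eq:sqrt}, and using $\E I_t=I$, gives $\E\sqrt{I_t}\le\sqrt{2^{-t}I}+3I$. For $t\le m$ we have $I\le2^{-t}$, and the first bound in \eqref{eq:psi} follows. It implies $\E\Psi(W_m)\le CI\bar L^{-1/2}$ for $m\ge1$, and the same bound is immediate for $m=0$. Applying \eqref{eq:contract} to $W_m$ proves the second bound.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:Y}}\label{app:Y}
For $\alpha\in(1/4,1/2)$, let $\zeta(p)=p^\alpha(1-p)^{1-\alpha}+p^{1-\alpha}(1-p)^\alpha$. The Chernoff coefficient $Z_\alpha=\E\zeta(P)$ is multiplicative under $\circledast$. The function $\zeta$ is concave and increasing on $[0,1/2]$, with $\zeta(0)=0$, so $Z_\alpha^-\le2Z_\alpha$. Define $Y=Z_\alpha^{1/(2\alpha)}/Z$. Then
\[
Y^+=Y^2,\qquad Y^-\le2^{1/(2\alpha)-1}\omega Y.
\]
With $z=\sqrt X$, we have $(z/2)^{2\alpha}\le\zeta(P)\le(z/2)^{2\alpha}+z/2$. By Jensen's inequality, the upper bound gives $Y\le\frac12+o(1)$ as $Z\to0$, and the lower bound gives $(\E\sqrt z)^2\le2YZ$.

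For independent copies $z_1,z_2$ of $z$, we have $Z^-=\E\sqrt{z_1^2+z_2^2-z_1^2z_2^2}\ge\E\sqrt{z_1^2+z_2^2}-Z^2$. Also,
\[
z_1+z_2-\sqrt{z_1^2+z_2^2}=\frac{2z_1z_2}{z_1+z_2+\sqrt{z_1^2+z_2^2}}\le(2-\sqrt2)\sqrt{z_1z_2}.
\]
Hence $1/\omega\ge1-0.6Y-Z/2$. Choose $\alpha$ close to $1/2$, and then $L_*$ large, so that $L\ge L_*$ implies
\[
Y\le0.501,\qquad\frac L{L^-}\le1.001,\qquad\max\Bigl(\omega',\frac{Y^-}Y\Bigr)\le\frac{1.001}{1-0.6Y}.
\]
The first three inequalities of the lemma follow.

Put $\varphi(Y)=\min(Y,0.36)^2$. The ratio $[\varphi(Y^2)+\omega'\varphi(Y^-)]/(2\varphi(Y))$ is at most
\begin{align*}
\frac{0.3^2}2+\frac12\Bigl(\frac{1.001}{0.82}\Bigr)^3&<0.96&&\text{if }Y\le0.3,\\
\frac{0.36^2}2+\frac{1.001\cdot0.36^2}{2\cdot0.3^2\cdot0.82}&<0.95&&\text{if }0.3\le Y\le0.36,\\
\frac{0.501^4}{2\cdot0.36^2}+\frac{1.001}{2\cdot0.6994}&<0.96&&\text{if }0.36\le Y\le0.501.
\end{align*}
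In the second line we used that $Y^2(1-0.6Y)$ is increasing there. The corresponding ratio for $1/L$ is at most $\frac14+1.001^2/(2\cdot0.6994)<0.97$. Adding the two estimates proves the last inequality.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:start}}\label{app:start}
Put $x_B=Z_B^2$ and $\ell=\ln(1/x_B)$, so that $\ell\to\infty$ as $I\to1$. For $0\le y\le1/x_B$, define
\[
\kappa(y)=\int_1^y\frac{H'(x_Bt)}{H'(x_B)}\,dt,\qquad d(y)=\kappa(y)-2(\sqrt y-1),
\]
\[
v_y(u)=\psi_u(x_By)-\psi_u(x_B)-x_B\psi_u'(x_B)\kappa(y).
\]
Below, expectations are over $y=X/x_B$, where $X$ belongs to $W$. Equality of the capacities means that $\E\kappa(y)=0$. Hence
\begin{equation}\label{eq:avg}
g=\tfrac12Z_B\,\E d(y),\qquad v=\E v_y.
\end{equation}

By \eqref{eq:rep}, $H'(x)\ge\max(\frac12,\frac14\ln\frac1x)$ and $0\le-xH''(x)\le C$, and $H'(x_B)\le\ell/3$ for large $\ell$. Therefore
\begin{equation}\label{eq:kappa}
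0\le y-1-\kappa(y)\le C(y\ln y-y+1)/\ell\le C(y-1)^2/\ell.
\end{equation}
The integrand in $\kappa$ is at least $1/2$ for $1\le t\le x_B^{-1/3}$. For larger $t$, and large $\ell$, it is at least $3/(2\ell)\ge t^{-1/4}$. So $\kappa(y)\ge\frac23(y^{3/4}-1)$ for $y\ge1$. Note also that $d(y)=(\sqrt y-1)^2-(y-1-\kappa(y))$. It follows that there is an absolute constant $A_0\ge1$ such that, for each $A\ge A_0$ and all $\ell$ sufficiently large in terms of $A$,
\begin{equation}\label{eq:d}
d(y)\ge\frac{(y-1)^2}{8A}\quad(y\le A),\qquad d(y)\ge\frac{\kappa(y)}2\ge\frac{y^{3/4}}4\quad(y\ge A).
\end{equation}
In particular, $g>0$ unless $y=1$ almost surely, that is, unless $W=B$.

Put $\sigma=u^2\psi_B(u)\in[0,1)$. A direct computation gives $x_B\psi_u'(x_B)=(1-\sigma)\psi_B(u)$ and
\[
v_y(u)=(1-\sigma)\psi_B(u)\Bigl[y-1-\kappa(y)-\frac{\sigma(y-1)^2}{1-\sigma+\sigma y}\Bigr].
\]
Together with \eqref{eq:kappa} and the definition of $v_y$, this shows that
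\begin{align*}
-(y-1)^2\psi_B(u)&\le v_y(u)\le C\ell^{-1}(y-1)^2\psi_B(u)&&\text{for all }y,\\
-\kappa(y)\psi_B(u)&\le v_y(u)\le\psi_u(x_By)&&\text{for }y\ge1.
\end{align*}
The lower bounds, and \eqref{eq:d} with $A=A_0$, give $-v_y\le8A_0\,d(y)\psi_B$. By \eqref{eq:avg}, the bound on $v_-$ holds with $C_0=16A_0$.

The upper bounds, \eqref{eq:rep} and \eqref{eq:d} give $\|(v_y)_+\|\le CA\ell^{-1}Z_Bd(y)$ for $y\le A$, and $\|(v_y)_+\|\le Z_B\sqrt y\le4A^{-1/4}Z_Bd(y)$ for $y\ge A$. By \eqref{eq:avg}, $\|v_+\|\le C(A/\ell+A^{-1/4})g$. Choosing first $A$ and then $\ell$ large makes this at most $\epsilon g$.\hfill$\blacksquare$

\end{document}
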